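\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{restateA}{Theorem \ref{t.decidable}}
\newtheorem*{restateB}{Theorem \ref{t.binary}}
\newtheorem*{restateC}{Theorem \ref{t.ternary}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\con}{alph}

\title{Piecewise testable separation of automatic relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

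\begin{document}

\begin{abstract}
Call two relations on words separable if some finite union of products of piecewise testable languages contains the first and misses the second. It was recently asked whether separability is decidable for automatic relations. We show that it is, in every arity, and we determine its complexity for binary relations: it is $\PSPACE$-complete, both for automatic and for rational relations. So is the existence of a finite piecewise testable colouring of an automatic graph. For ternary relations the problem is not elementary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about telling relations apart by looking at short subwords.

\begin{definition}
A {\em subword} of a word $u$ is a word obtained from $u$ by deleting letters. We write $u\sim_n v$ if $u$ and $v$ have the same subwords of length at most $n$. A language is {\em piecewise testable} if, for some $n$, it is a union of $\sim_n$-classes \cite{Simon}.
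\end{definition}

Alphabets are finite and nonempty, and $\eps$ is the empty word. The set of letters occurring in $u$ is denoted by $\con(u)$. The relation $\sim_n$ is a congruence with finitely many classes. We apply it to tuples of words coordinatewise.

\begin{definition}
Let $A$ be the disjoint union of alphabets $A_1,\dots,A_k$, and let $\pi_i$ erase the letters outside $A_i$. A {\em $k$-tape automaton} is a nondeterministic finite automaton $\ca$ over $A$. It defines the {\em rational relation}
\[
R(\ca)=\{(\pi_1(w),\dots,\pi_k(w)) \mid \ca \text{ accepts } w\}.
\]
Relations over a single alphabet are covered by taking $k$ disjoint copies of it.

Now write the words of a tuple one below the other, and pad the shorter ones on the right. A relation is {\em automatic} if the resulting sequences of columns form a regular language. It is given by a nondeterministic automaton for that language.
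\end{definition}

Reading each column letter by letter shows that automatic relations are rational, with a polynomial time translation for fixed $k$. The equality relation is denoted by $\Id$. An {\em automatic graph} is a binary automatic relation, viewed as a set of edges.

Let $\cc$ be a class of languages. Two $k$-ary relations $R,S$ are {\em $\cc$-separable} if some finite union of products $L_1\times\dots\times L_k$, with all $L_i\in\cc$, contains $R$ and is disjoint from $S$. A {\em $\cc$-colouring} of a graph $E$ is a partition of the set of all words into finitely many members of $\cc$, none of which contains both ends of an edge. When $\cc$ is not mentioned, it is the class of piecewise testable languages.

\begin{example}
The automatic graph
\[
E=\{(a^ib^j,a^kb^l)\mid i+j=k+l,\ i<k\}
\]
is disjoint from $\Id$. It is not separable from $\Id$, because $a^nb^{n+1}\sim_n a^{n+1}b^n$ for every $n$.
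\end{example}

A finite union of products of piecewise testable languages is the same thing as a union of $\sim_n$-classes of tuples, for some $n$. Hence
\begin{equation}\label{e.insep}
R,S \text{ are inseparable}\iff \forall n\ \exists r\in R\ \exists s\in S:\ r\sim_n s.
\end{equation}
In particular, a graph $E$ has a piecewise testable colouring if and only if it is separable from $\Id$. Both conditions say that, for some $n$, no edge $(u,v)$ has $u\sim_n v$.

We prove the following three theorems, of which the second is the main one.

\begin{restateA}
Separability is decidable for rational relations of any arity.
\end{restateA}

\begin{restateB}
Separability is $\PSPACE$-complete for binary rational relations, and for binary automatic relations. It is also $\PSPACE$-complete to decide whether an automatic graph has a piecewise testable colouring.
\end{restateB}

\begin{restateC}
Separability of ternary automatic relations cannot be decided in elementary time.
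\end{restateC}

We do not determine the exact complexity in arity three or more. In Section \ref{s.other} we show that decidability is lost when the piecewise testable languages are replaced by the locally testable or the $\mathcal R$-trivial ones.

\section{Separating languages and separating relations}

For $k=1$ our problem is the separation of regular languages. Its decidability goes back to Almeida and Zeitoun \cite{AZ}, and its complexity is also known.

\begin{theorem}[\cite{CMM,PRZ}]
Separability of the languages of two nondeterministic automata can be decided in polynomial time.
\end{theorem}

For context-free languages, Hunt \cite{Hunt} showed that separation is undecidable already for some very small classes of regular separators. Czerwi\'nski, Martens, van Rooijen, Zeitoun and Zetzsche found that the piecewise testable languages behave differently.

\begin{theorem}[\cite{CMRZZ}]\label{t.cfl}
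It is decidable whether two context-free languages can be separated by a piecewise testable language.
\end{theorem}

Barcel\'o, Figueira and Morvan \cite{BFM} studied the separation of automatic relations by finite unions of products of regular languages, and tied it to regular colourings of automatic graphs. Undecidability results for these problems were recently obtained in \cite{Und}. That paper closes by asking about smaller classes of colours and separators, and singles out one case.

\begin{prob}[\cite{Und}, Section 6]\label{p.main}
Is separability of automatic relations by finite unions of products of piecewise testable languages decidable?
\end{prob}

Theorem \ref{t.decidable} gives a positive answer. We should say at once that decidability alone is within reach of earlier work. For a binary rational relation $R$, the words $u\#v^{\mathrm{rev}}$ with $(u,v)\in R$ form a context-free language, so one can appeal to Theorem \ref{t.cfl}. Also, Abdulla, Atig, Dave and Krishna \cite{AADK} proved decidability for straight-line string constraints, which are built from transducers, and left the complexity open.

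What is new here is the complexity. The algorithm of \cite{CMRZZ} runs two semi-decision procedures in parallel and comes with no time bound, and we know of no earlier elementary bound for Problem \ref{p.main}.

The difficulty is that two automata may pass through the same pair of words at very different relative speeds. For rational relations this is why disjointness is undecidable: it contains Post's correspondence problem. Automatic relations are not spared, since $\sim_n$ does not see the lengths of long runs of a letter. Our main tool, Lemma \ref{l.chain}, says that in a shortest certificate of inseparability the two automata jointly switch between the tapes only polynomially many times.

\section{Relations of arbitrary arity}

\begin{theorem}\label{t.decidable}
Separability is decidable for rational relations of any arity.
\end{theorem}

The proof provides the certificates used in the next section. It adapts to several tapes the common patterns of \cite{CMRZZ}, which have their origin in \cite{Almeida}, and the loops with a prescribed alphabet of \cite{CMM,PRZ}.

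Let $\widehat A$ consist of the letters of $A$ and of a new symbol $[B]$, called a {\em block}, for each nonempty $B\subseteq A$. We put $\con([B])=B$ and $\pi_i([B])=[B\cap A_i]$, where $[\emptyset]$ stands for $\eps$. Both maps extend to words over $\widehat A$. Such words are also called {\em patterns}.

\begin{definition}
A word $x$ over $\widehat A$ is an {\em expansion} of the pattern $p=p_1\cdots p_\ell$ (with $p_j\in\widehat A$) if $x=x_1\cdots x_\ell$, where
\begin{enumerate}[(a)]
\item $x_j=p_j$ if $p_j$ is a letter, and
\item $\con(x_j)=B$ and the symbol $[B]$ occurs in $x_j$, if $p_j=[B]$.
\end{enumerate}
Two words are {\em compatible} if they are expansions of the same pattern.
\end{definition}

Compatible words have the same alphabet. If $x,x'$ are compatible and $y,y'$ are compatible, then so are $xy,x'y'$.

Let $\ca$ be a $k$-tape automaton, which we assume to have no $\eps$-transitions. Form an automaton $\ca^+$ over $\widehat A$ by adding a loop labelled $[B]$ at a state $q$ whenever some closed walk of $\ca$ at $q$ has a label with alphabet $B$.

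\begin{definition}
A {\em witness} for two $k$-tape automata $\ca,\cb$ is a pair $(w,w')$ such that $\ca^+$ accepts $w$, $\cb^+$ accepts $w'$, and $\pi_i(w),\pi_i(w')$ are compatible for every $i\le k$.
\end{definition}

\begin{theorem}\label{t.witness}
$R(\ca)$ and $R(\cb)$ are inseparable if and only if $\ca,\cb$ have a witness.
\end{theorem}

For the proof we attach two kinds of languages to a pattern. For a letter $a$, let $D(a)=\{\eps,a\}$ and $L_m(a)=\{a\}$. For a block, let $D([B])=B^*$, and let $L_m([B])$ consist of the words over $B$ having every member of $B^m$ as a subword. Here $m\ge1$. Extend $D$ and $L_m$ to patterns by concatenation. Since $\sim_m$ is a congruence,
\begin{equation}\label{e.same}
u,v\in L_m(p)\ \Longrightarrow\ u\sim_m v.
\end{equation}

The first lemma is a Ramsey-type statement: any infinite sequence of increasingly similar pairs has a homogeneous subsequence. It is essentially the characterization given in \cite{CMRZZ}.

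\begin{lemma}\label{l.pattern}
Let $I$ be an infinite set of positive integers, and let $u_n\sim_n v_n$ be words over $A$, for $n\in I$. There are a pattern $p$ and an infinite $J\subseteq I$ such that, for every $m$, we have $u_n,v_n\in L_m(p)$ for all large $n\in J$.
\end{lemma}

\begin{proof}
For any pattern $p$, the language $D(p)$ is closed under taking subwords. By Higman's lemma \cite{Higman}, its complement has finitely many minimal members in the subword order. So for large $n\in I$ we have $u_n\in D(p)$ if and only if $v_n\in D(p)$. Call $p$ {\em covering} if these words lie in $D(p)$ for infinitely many $n\in I$. The pattern $[A]$ is covering.

The {\em weight} of $p$ is the vector $(b_{|A|},\dots,b_1,b_0)$, where $b_0$ counts the letters in $p$, and $b_t$ for $t\geq1$ counts the blocks $[B]$ with $|B|=t$. Take a covering pattern $p=p_1\cdots p_\ell$ of lexicographically least weight, and let $J=\{n\in I\mid u_n,v_n\in D(p)\}$.

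Suppose the conclusion fails for some $m$. By symmetry we may assume that $u_n\notin L_m(p)$ for infinitely many $n\in J$. Write each such $u_n$ as $x_1\cdots x_\ell$ with $x_j\in D(p_j)$. For some fixed $j$ we have $x_j\notin L_m(p_j)$ infinitely often.

If $p_j$ is a letter, then $x_j=\eps$ in these cases, and deleting $p_j$ leaves a covering pattern. If $p_j=[B]$, then infinitely often $x_j$ omits the same subword $a_1\cdots a_m\in B^m$. Matching this word greedily from the left shows that
\[
x_j\in D\big([B\setminus\{a_1\}]\,a_1\,[B\setminus\{a_2\}]\,a_2\cdots a_{m-1}\,[B\setminus\{a_m\}]\big).
\]
Substituting the displayed pattern for $p_j$ again leaves a covering pattern. In both cases the weight has decreased, a contradiction.
\end{proof}

\begin{lemma}\label{l.loops}
Let $\ca$ have at most $s$ states, let $p^1,\dots,p^k$ be patterns of total length $\ell$, and put $m=s(\ell+1)$. Suppose that $\ca$ accepts a word $z$ with $\pi_i(z)\in L_m(p^i)$ for all $i$. Then $\ca^+$ accepts a word $w$ such that $\pi_i(w)$ is an expansion of $p^i$ for all $i$.
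\end{lemma}

\begin{proof}
Fix an accepting run on $z$. Split each $\pi_i(z)$ into factors, one for each symbol of $p^i$, as in the definition of $L_m(p^i)$. Mark in $z$ the first letter of each factor. There are $\ell$ marked letters.

Consider a block $[B]$ of $p^i$. Its factor can be cut into $m$ pieces, each with alphabet $B$. Indeed, repeatedly cut off the shortest prefix with alphabet $B$. If this stopped after fewer than $m$ steps, then the last letters of the pieces, followed by a letter of $B$ missing from the remainder, would form a word of length at most $m$ that is not a subword of the factor.

Thus $z$ has $m$ consecutive pieces whose projections to tape $i$ lie in this factor and have alphabet $B$. Some $s$ consecutive pieces contain no marked letter, and among the $s+1$ states at their ends two are equal. So $z$ has a factor $y$, read along a closed walk, that contains no marked letter and whose alphabet $C$ satisfies $C\cap A_i=B$. Insert the symbol $[C]$ right after $y$.

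Do this for all blocks of all the patterns. The resulting word $w$ is accepted by $\ca^+$. On each tape $j$, attach every inserted symbol $[C\cap A_j]\neq\eps$ to the factor containing the nearest preceding letter. That letter lies in the corresponding $y$. The letters of $\pi_j(y)$ are consecutive and unmarked, so they all lie in the factor of a single block $[B']$, and $C\cap A_j\subseteq B'$. Hence the factors of letters are unchanged, and the factors of blocks keep their alphabets. The factor of each block now contains that block as a symbol.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.witness}]
Let $(w,w')$ be a witness, and let $\pi_i(w),\pi_i(w')$ be expansions of $p^i$. Given $n\ge1$, replace each block in $w$ and $w'$ by $y^n$, where $y$ is the label of a closed walk responsible for the loop used. We obtain words accepted by $\ca$ and $\cb$, whose $i$-th projections lie in $L_n(p^i)$. By \eqref{e.same} and \eqref{e.insep}, the relations are inseparable.

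Conversely, suppose that $r_n\sim_n s_n$ for all $n$, with $r_n\in R(\ca)$ and $s_n\in R(\cb)$. Apply Lemma \ref{l.pattern} to the $k$ coordinates in turn. This gives patterns $p^1,\dots,p^k$ such that, for every $m$, both relations meet $L_m(p^1)\times\dots\times L_m(p^k)$. Lemma \ref{l.loops}, applied to $\ca$ and to $\cb$, yields a witness.
\end{proof}

\begin{remark}\label{r.loop}
Whether $\ca^+$ has a loop $[B]$ at $q$ can be tested in polynomial time. Delete the transitions with labels outside $B$, and check that every letter of $B$ labels a transition inside the strongly connected component of $q$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{t.decidable}]
A pattern is no longer than its expansions, so we can check whether a given pair is a witness. For a given $n$, we can also compute the $\sim_n$-classes that meet a rational relation, by a search in the product of its automaton with the finite monoid of classes. Search in parallel for a witness, and for an $n$ such that no class meets both relations. By Theorem \ref{t.witness} and \eqref{e.insep}, exactly one of the searches succeeds.
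\end{proof}

\section{Binary relations}

\begin{theorem}\label{t.binary}
Separability is $\PSPACE$-complete for binary rational relations, and for binary automatic relations. It is also $\PSPACE$-complete to decide whether an automatic graph has a piecewise testable colouring.
\end{theorem}

It suffices to prove the upper bound for rational relations, and the lower bound for colourings.

\subsection{The upper bound}

Let $\ca,\cb$ be $2$-tape automata over $A=A_1\cup A_2$, each with at most $s$ states. Put
\[
N=4s^2|A|+4.
\]
We write $i(j)=1$ for odd $j$, and $i(j)=2$ for even $j$.

Given a witness $(w,w')$, fix patterns $p^1,p^2$ and factorizations showing that $\pi_i(w)$ and $\pi_i(w')$ are expansions of $p^i$. The positions of $p^i$ are called the {\em cells of tape $i$}. Each cell $\alpha$ of tape $i$ has a nonempty factor in $\pi_i(w)$. Let $t(\alpha)$ be the position in $w$ from which the first symbol of this factor comes. Define $t'(\alpha)$ in the same way from $w'$. Both functions are strictly increasing along each tape.

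\begin{definition}
A {\em chain} is a sequence of distinct cells $\alpha_1,\alpha_2,\dots$, with $\alpha_j$ on tape $i(j)$, along which both $t$ and $t'$ are nondecreasing.
\end{definition}

\begin{lemma}\label{l.chain}
A witness minimizing $|w|+|w'|$ has no chain of length $N$.
\end{lemma}

\begin{proof}
Suppose that $\alpha_1,\dots,\alpha_N$ is a chain. Cut $w$ just before each of the positions $t(\alpha_1),\dots,t(\alpha_N)$, obtaining $w=w_0w_1\cdots w_N$. Some of the factors may be empty. Similarly write $w'=w'_0w'_1\cdots w'_N$.

On tape $i=i(j)$, the $j$-th cut falls at the same boundary between cells in both words. Therefore each of
\begin{equation}\label{e.cuts}
\pi_i(w_0\cdots w_{j-1}),\qquad \pi_i(w_j\cdots w_N),\qquad \pi_i(w_jw_{j+1})
\end{equation}
is compatible with its primed counterpart, where for the third word we assume $j\le N-2$. That third word is nonempty, since it includes the factor of $\alpha_j$. Denote its alphabet by $X_j$. This is also the alphabet of $\pi_i(w'_jw'_{j+1})$.

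Fix accepting runs on $w$ and $w'$, and let $a=|A|$. There are $2as^2+1$ odd numbers $j$ with $3\le j\le N-1$. So for some $2a+1$ of them, say $j_1<\dots<j_{2a+1}$, the pair of states at the $j$-th cut is the same. For $1\le h\le a+1$ let
\[
U_h=\bigcup_{e=h}^{2a+2-h}X_{j_e-1}.
\]
These are $a+1$ nonempty subsets of $A$, each containing the next. Hence $U_h=U_{h+1}$ for some $h\le a$. Put $j=j_h$ and $l=j_{2a+2-h}$, so that $l\ge j+4$, and let
\[
C_1=X_j\cup X_{j+2}\cup\dots\cup X_{l-2},\qquad
C_2=X_{j+1}\cup X_{j+3}\cup\dots\cup X_{l-3}.
\]
By the choice of $h$,
\begin{equation}\label{e.absorb}
X_{j-1}\cup X_{l-1}\subseteq U_h=U_{h+1}\subseteq C_2.
\end{equation}

Let $x=w_j\cdots w_{l-1}$. Then $\con(\pi_1(x))=C_1$. Also
\[
\pi_2(x)=\pi_2(w_j)\;\pi_2(w_{j+1}\cdots w_{l-2})\;\pi_2(w_{l-1}).
\]
The middle factor has alphabet $C_2$, and the alphabets of the outer two are contained in $X_{j-1}$ and $X_{l-1}$. By \eqref{e.absorb}, the alphabet of $x$ is $C=C_1\cup C_2$. The same holds for $x'=w'_j\cdots w'_{l-1}$.

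The word $x$ is read along a closed walk of $\ca^+$. Replacing its blocks by closed walks of $\ca$ with the same alphabets, we see that $\ca^+$ has a loop $[C]$ at the state where this walk starts. The same is true of $x'$ and $\cb^+$. So the words
\[
\bar w=w_0\cdots w_{j-1}\,[C]\,w_l\cdots w_N,\qquad
\bar w'=w'_0\cdots w'_{j-1}\,[C]\,w'_l\cdots w'_N
\]
are accepted by $\ca^+$ and $\cb^+$, respectively.

Their first projections are compatible, by \eqref{e.cuts} for the indices $j$ and $l$. On the second tape,
\[
\pi_2(\bar w)=\pi_2(w_0\cdots w_{j-2})\;\Big(\pi_2(w_{j-1})\,[C_2]\,\pi_2(w_l)\Big)\;\pi_2(w_{l+1}\cdots w_N).
\]
The outer factors are compatible with their primed counterparts, by \eqref{e.cuts} for the indices $j-1$ and $l+1$. By \eqref{e.absorb}, the middle factor and its counterpart are both expansions of the single block $[C_2]$.

Thus $(\bar w,\bar w')$ is a witness. Since $l\ge j+4$, both $x$ and $x'$ have length at least $2$. So the new witness is shorter, a contradiction.
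\end{proof}

The lemma does not bound the length of the witness by a polynomial. Instead, it allows us to cut the witness into polynomially many parts, and to guess all the parts simultaneously, symbol by symbol. This is in the spirit of the classical crossing sequence arguments.

We first replace compatibility by equality. Define an automaton $\ca^\sharp$ over $\widehat{A_1}\cup\widehat{A_2}$, with $\eps$-moves, that reads cells while simulating $\ca^+$. Its states are triples $(q,\beta_1,\beta_2)$, where $q$ is a state of $\ca$. Each $\beta_i$ is either blank, or a pair $(\gamma,f)$ consisting of a symbol $\gamma\in\widehat{A_i}$ and a flag $f\in\{0,1\}$. In an initial state, $q$ is initial and both $\beta_i$ are blank. In a final state, $q$ is final and no flag is $0$. There are two kinds of moves.
\begin{itemize}
\item If $\beta_i$ is blank or has flag $1$, the automaton may read any $\gamma\in\widehat{A_i}$ and set $\beta_i=(\gamma,0)$.
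\item As an $\eps$-move, it may follow a transition of $\ca^+$ with label $x$, on the following condition. For each $i$ with $\pi_i(x)\ne\eps$ we must have $\beta_i=(\gamma,f)$, where either $\gamma$ is a block and $\con(\pi_i(x))\subseteq\con(\gamma)$, or $\gamma=\pi_i(x)$ is a letter and $f=0$. If $\pi_i(x)=\gamma$, the flag of $\beta_i$ is then set to $1$.
\end{itemize}
The states of $\ca^\sharp$ have polynomial size, and by Remark \ref{r.loop} its moves can be guessed and checked in polynomial time. Define $\cb^\sharp$ in the same way.

\begin{observation}\label{o.sharp}
\leavevmode
\begin{enumerate}[(a)]
\item If $\ca^\sharp$ accepts $u$, $\cb^\sharp$ accepts $u'$, and $\pi_i(u)=\pi_i(u')$ for $i=1,2$, then $\ca,\cb$ have a witness.
\item List the cells of a witness in nondecreasing order of $t$. Then their symbols form a word accepted by $\ca^\sharp$. The same holds for $t'$ and $\cb^\sharp$.
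\end{enumerate}
\end{observation}

For (a), the $\eps$-moves of an accepting run on $u$ spell a word $w$ accepted by $\ca^+$, and the rules say exactly that $\pi_i(w)$ is an expansion of $\pi_i(u)$. For (b), read each cell $\alpha$ just before simulating position $t(\alpha)$.

\medskip
\noindent{\em The algorithm.}
Guess a number $1\le M\le N+1$. Guess states $r_0,\dots,r_M$ of $\ca^\sharp$ and $r'_0,\dots,r'_M$ of $\cb^\sharp$, with $r_0,r'_0$ initial and $r_M,r'_M$ final. Take $M$ copies of each automaton, and start the $j$-th copies in $r_{j-1}$ and $r'_{j-1}$. For each $j\le M$ keep two pointers $g_j,g'_j$, both initially equal to $j$. Then perform any sequence of steps of the following kinds.
\begin{enumerate}[1.]
\item One of the copies makes an $\eps$-move.
\item For some $j<M$, one of $g_j,g'_j$ is changed from $j$ to $j+1$.
\item An index $j\le M$ and a symbol $\gamma\in\widehat{A_{i(j)}}$ are chosen. Copy $g_j$ of $\ca^\sharp$ and copy $g'_j$ of $\cb^\sharp$ both read $\gamma$.
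\end{enumerate}
Accept if, for every $j$, the $j$-th copies are in the states $r_j$ and $r'_j$.

\begin{lemma}\label{l.algorithm}
The algorithm has an accepting computation if and only if $\ca,\cb$ have a witness.
\end{lemma}

\begin{proof}
Consider an accepting computation. Let $z_j$ be the sequence of symbols chosen with index $j$, let $u_j$ be the word read by copy $j$ of $\ca^\sharp$, and put $u_{M+1}=\eps$. Then $\ca^\sharp$ accepts $u=u_1\cdots u_M$. Copy $j$ receives symbols of tape $i(j)$ only from $z_j$, and symbols of the other tape only from $z_{j-1}$. Hence $\pi_2(u_1)=\eps$ and $z_j=\pi_{i(j)}(u_ju_{j+1})$. It follows that
\[
\pi_1(u)=z_1z_3\cdots,\qquad \pi_2(u)=z_2z_4\cdots.
\]
The same holds for the word read by the copies of $\cb^\sharp$, and Observation \ref{o.sharp}(a) gives a witness.

For the converse, take a shortest witness, and let $u,u'$ be the two lists of its cells from Observation \ref{o.sharp}(b). We partition the cells into sets $Z_1,\dots,Z_M$. Suppose that $Z_1,\dots,Z_{j-1}$ have been removed. Let $Z_j$ consist of those remaining cells of tape $i(j)$ which, in at least one of $u,u'$, precede all remaining cells of the other tape. This is an initial segment of the remaining cells of tape $i(j)$. Stop, with $M=j$, if no cell remains after removing $Z_j$.

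Suppose that $j\ge2$ and some cell remains after removing $Z_{j-1}$. Then a cell of tape $i(j)$ remains, since otherwise $Z_{j-1}$ would have taken everything. Let $\alpha_j$ be the first such cell. By the definition of $Z_{j-1}$, it precedes all other remaining cells in both $u$ and $u'$. In particular $\alpha_j\in Z_j$, so the process stops. Moreover $\alpha_3,\dots,\alpha_M$ is a chain, and Lemma \ref{l.chain} gives $M\le N+1$.

Cut the two lists just before each of $\alpha_2,\dots,\alpha_M$, obtaining $u=u_1\cdots u_M$ and $u'=u'_1\cdots u'_M$. With $Z_0=\emptyset$, we have:
\begin{enumerate}[(i)]
\item All cells of $u_j$ and $u'_j$ lie in $Z_{j-1}\cup Z_j$.
\item At least one of $u_j,u'_j$ contains no cell of $Z_{j-1}$.
\end{enumerate}
For (i), a cell of $Z_e$ with $e>j$ does not precede $\alpha_{j+1}$. A cell of $Z_e$ with $e\le j-2$ precedes $\alpha_{e+2}$, which is on the same tape, and hence it precedes $\alpha_j$. For (ii), the last cell of $Z_{j-1}$, if there is one, precedes $\alpha_j$ in one of the lists, and then so does all of $Z_{j-1}$.

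We claim that some linear order on the cells agrees with the tape order on every $Z_j$, and with the order of every $u_j$ and every $u'_j$. By (i) and (ii), one of the two lists induces an order $<_j$ on $Z_{j-1}\cup Z_j$ that agrees with both $u_j$ and $u'_j$. It also agrees with the tape orders on $Z_{j-1}$ and on $Z_j$. Having ordered $Z_1\cup\dots\cup Z_{j-1}$, insert the cells of $Z_j$ one by one, in tape order. Place each immediately after its predecessor in $<_j$, or at the front if it has none. The final order extends every $<_j$, proving the claim.

Now let the algorithm guess the states at the cuts, in accepting runs on $u$ and $u'$. Let it go through the cells in the order just constructed, using a step of the third kind with index $j$ for each cell of $Z_j$. The pointer $g_j$ is advanced just before the first cell of $Z_j$ lying in $u_{j+1}$, and $g'_j$ just before the first one lying in $u'_{j+1}$. Then the $j$-th copies read exactly $u_j$ and $u'_j$. With the $\eps$-moves of the two runs, this is an accepting computation.
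\end{proof}

The algorithm uses polynomial space. By Savitch's theorem \cite{Savitch}, nondeterministic polynomial space equals $\PSPACE$. Thus Lemma \ref{l.algorithm} and Theorem \ref{t.witness} prove the upper bound in Theorem \ref{t.binary}.

\subsection{The lower bound}

We make rational relations automatic by allowing letters to repeat. Call a word {\em reduced} if no two adjacent letters are equal. Let $\delta(u)$ be obtained from $u$ by shrinking every maximal run of equal letters to a single letter. Write $x\approx_n y$ if $x$ and $y$ have the same reduced subwords of length at most $n$. Note that $u$ and $\delta(u)$ have the same reduced subwords.

\begin{observation}\label{o.reduced}
Suppose that $x\approx_n y$.
\begin{enumerate}[(a)]
\item The relation persists if all letters outside a given set are erased from both words.
\item If $x,y$ are reduced and $|y|<n$, then $x=y$.
\end{enumerate}
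\end{observation}

Part (a) is immediate. In (b), $x$ has no prefix of length $n$, as that prefix would be a subword of $y$. So each of the two words is a subword of the other.

\begin{lemma}\label{l.stutter}
Fix $k$, and let $\triangleright$ be a new letter. From a $k$-ary rational relation $T$ one can compute in polynomial time an automatic relation $T^\circ$, in which the words of each tuple have equal lengths, with the following properties.
\begin{enumerate}[(a)]
\item For each $(u_1,\dots,u_k)\in T^\circ$ there is $(x_1,\dots,x_k)\in T$ with $\delta(u_i)=\delta(\triangleright x_i)$ for all $i$.
\item For each $(x_1,\dots,x_k)\in T$ and each $n$ there is $(u_1,\dots,u_k)\in T^\circ$ with $\delta(u_i)=\delta(\triangleright x_i)$ for all $i$, in which all maximal runs have length at least $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new automaton remembers a state of the automaton for $T$, and the last column read. It begins by reading the column $(\triangleright,\dots,\triangleright)$. It simulates a transition that reads $a$ on tape $i$ by reading the remembered column with its $i$-th entry replaced by $a$. It may also read the remembered column again at any time. This gives (a), and reading every column $n$ times gives (b).
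\end{proof}

Since $a^i\sim_n a^j$ for $i,j\ge n$, two words with the same image under $\delta$, all of whose maximal runs have length at least $n$, are $\sim_n$-equivalent. In the other direction,
\begin{equation}\label{e.down}
u\sim_n v,\quad \delta(u)=\delta(\triangleright x),\quad \delta(v)=\delta(\triangleright y)\qquad\Longrightarrow\qquad x\approx_n y.
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem \ref{t.binary}]
Given deterministic automata for languages $K_1,\dots,K_m\subseteq\{a,b\}^*$, it is $\PSPACE$-hard to decide whether the languages have a common word \cite{Kozen}. Let $r$ be the total number of states. By the product construction, if there is a common word then there is one of length less than $2^r$.

Let $g=r+m$, and define relations on $\{a,b\}^*$ by
\begin{align*}
F_j&=\{(x,y)\mid |y|\le 2|x|+1\} &&(1\le j\le r),\\
F_{r+j}&=\{(x,x)\mid x\in K_j\} &&(1\le j\le m).
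\end{align*}
For $0\le j\le g$ take a separate copy of the alphabet $\{a,b,\bullet\}$. Let $e_j(x)$ be the word $x$, written in the $j$-th copy, with $\bullet$ inserted after each letter. This is a reduced word. Let $T$ consist of all pairs
\[
\big(e_0(x_0)e_1(x_1)\cdots e_g(x_g),\ e_0(y_0)e_1(y_1)\cdots e_g(y_g)\big)
\]
with $y_0=\eps$ and $(x_{j-1},y_j)\in F_j$ for $1\le j\le g$. An automaton of polynomial size checks these conditions one after the other, so $T$ is rational. With a new letter $\triangleleft$, put
\[
E=\{(u\,{\triangleleft}^i,\ v\,{\triangleleft}^j)\mid (u,v)\in T^\circ,\ 1\le i<j\}.
\]
This is an automatic graph without loops. We show that it has a piecewise testable colouring if and only if $K_1\cap\dots\cap K_m=\emptyset$.

Suppose that $x$ is a common word with $|x|<2^r$. Let $x_j=y_j$ be its prefix of length $\min(|x|,2^j-1)$. This gives a pair $(z,z)\in T$. By Lemma \ref{l.stutter}(b), for every $n$ some edge of $E$ has $\sim_n$-equivalent ends. So there is no colouring.

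Conversely, suppose that there is no colouring, and put $n=2^{r+1}$. Some edge has $\sim_n$-equivalent ends. Erasing $\triangleleft$, and using Lemma \ref{l.stutter}(a) and \eqref{e.down}, we get a pair in $T$ whose two words are $\approx_n$-equivalent. By Observation \ref{o.reduced}(a), $e_j(x_j)\approx_n e_j(y_j)$ for all $j$.

We prove by induction on $j$ that $|y_j|<2^{\min(j,r)}$ and $x_j=y_j$. The inequality is clear for $j=0$, and for $j>0$ it follows from the induction hypothesis and $(x_{j-1},y_j)\in F_j$. It implies $|e_j(y_j)|<n$, so the equality follows from Observation \ref{o.reduced}(b). Hence $x_r=x_{r+1}=\dots=x_g$ is a common word of $K_1,\dots,K_m$.
\end{proof}

\section{Ternary relations}

Lemma \ref{l.chain} fails in the presence of a third tape, which can be used to count the alternations between the other two.

\begin{theorem}\label{t.ternary}
Separability of ternary automatic relations cannot be decided in elementary time.
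\end{theorem}

We need one more property of $\approx_n$.

\begin{observation}\label{o.segments}
Let $\sigma$ be a word of two distinct letters, neither of which occurs in any of the words $c_1,\dots,c_h,d_1,\dots,d_h$, and let $n>2h$. If
\[
c_1\sigma c_2\sigma\cdots c_h\sigma\ \approx_n\ d_1\sigma d_2\sigma\cdots d_h\sigma,
\]
then $c_e\approx_{n-2h}d_e$ for every $e\le h$.
\end{observation}

Indeed, let $z$ be a reduced word avoiding the letters of $\sigma$. It is a subword of $c_e$ if and only if the reduced word $\sigma^{e-1}z\sigma^{h-e+1}$ is a subword of $c_1\sigma\cdots c_h\sigma$.

\begin{proof}[Proof of Theorem \ref{t.ternary}]
Let $h_0=2$ and $h_j=2^{h_{j-1}}-1$. We are given a deterministic Turing machine, an input, and a number $m$ in unary, and we ask whether the machine accepts in fewer than $h_m$ steps. By the time hierarchy theorem, this cannot be decided in elementary time. We reduce it to inseparability in polynomial time.

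For each $1\le j\le m+1$ we define, over a separate alphabet, a regular language $K_j$ of reduced words, a word $s_j\in K_j$, and a map $f_j\colon K_j\to K_j$ whose graph is rational. For $j\le m$ let
\[
K_j=(a_jb_j)^+,\qquad s_j=a_jb_j,\qquad f_j\big((a_jb_j)^l\big)=(a_jb_j)^{2l}.
\]
Let $K_{m+1}$ consist of the configurations of the machine, with $\bullet$ inserted after each letter. Let $s_{m+1}$ be the initial configuration, and let $f_{m+1}$ perform one step, fixing the halting configurations. Take also words $\sigma_1,\dots,\sigma_{m+1}$ and $\tau_0,\dots,\tau_m$, each made of two new distinct letters. The letters of $K_j$ and of $\sigma_j$ are said to be of {\em level $j$}.

Let $R_j$ consist of the triples
\[
\big(c_1\sigma_j\cdots c_h\sigma_j,\ \ s_j\sigma_jf_j(c_1)\sigma_j\cdots f_j(c_{h-1})\sigma_j,\ \ \tau_{j-1}^h\big)
\]
with $h\ge1$ and $c_1,\dots,c_h\in K_j$. For $j=m+1$ we require in addition that $c_h$ is accepting. Let $S_0=\{(\eps,\eps,\tau_0^2)\}$. For $1\le j\le m$ let $S_j$ consist of the triples $(z,z,\tau_j^l)$, where $z$ is a reduced word of level $j$ with exactly $l$ occurrences of $a_j$. Let $S_{m+1}$ consist of the triples $(z,z,\eps)$, where $z$ is a reduced word of level $m+1$. Concatenating coordinatewise, put
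\[
R=R_1\cdots R_{m+1},\qquad S=S_0S_1\cdots S_{m+1}.
\]
Both relations are rational, with automata of polynomial size.

Let $z_j$ be the word $c_1\sigma_j\cdots c_h\sigma_j$ with $h=h_{j-1}$ and $c_e=f_j^{e-1}(s_j)$. For $j\le m$ it contains $2^{h_{j-1}}-1=h_j$ occurrences of $a_j$. If the machine accepts in fewer than $h_m$ steps, then
\[
\big(z_1\cdots z_{m+1},\ z_1\cdots z_{m+1},\ \tau_0^{h_0}\cdots\tau_m^{h_m}\big)\in R\cap S,
\]
and by Lemma \ref{l.stutter}(b) the relations $R^\circ,S^\circ$ are inseparable.

Conversely, suppose that $R^\circ,S^\circ$ are inseparable, and take $n>\max_j|z_j|$. By Lemma \ref{l.stutter}(a) and \eqref{e.down}, there are $(x_1,x_2,x_3)\in R$ and $(y,y,y_3)\in S$ with
\[
x_1\approx_n y\approx_n x_2,\qquad x_3\approx_n y_3.
\]
We go through the levels $j=1,\dots,m+1$, using Observation \ref{o.reduced} throughout. Assume that the exponent of $\tau_{j-1}$ in $y_3$ is $h_{j-1}$, as is the case for $j=1$. Since $2h_{j-1}\le|z_j|<n$, its exponent in $x_3$ is the same. So the triple taken from $R_j$ has $h=h_{j-1}$. Observation \ref{o.segments}, applied to the level $j$ parts of $x_1$ and $x_2$, gives
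\[
c_1\approx_{n-2h}s_j,\qquad c_{e+1}\approx_{n-2h}f_j(c_e)\quad(1\le e<h).
\]
Each word $f_j^{e-1}(s_j)$ with $e\le h$ has length at most $|z_j|-2h<n-2h$. Hence $c_e=f_j^{e-1}(s_j)$, by induction on $e$. So the level $j$ part of $x_1$ is $z_j$, and therefore so is the level $j$ part of $y$. If $j\le m$, it follows that the exponent of $\tau_j$ in $y_3$ is $h_j$, and we can pass to the next level. For $j=m+1$, it follows that the configuration reached after $h_m-1$ steps is accepting.
\end{proof}

\section{Other classes of separators}\label{s.other}

A language is {\em locally testable} if it is a Boolean combination of languages $xA^*$, $A^*x$ and $A^*xA^*$. It is {\em $\mathcal R$-trivial} if it is accepted by a deterministic automaton whose only cycles are loops. The following complements the undecidability results of \cite{Und}. Its proof uses computation histories, in the manner of Hunt's argument for grammars \cite{Hunt}.

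\begin{theorem}\label{t.undecidable}
Let $\cc$ be a class of regular languages that contains all locally testable languages, or all $\mathcal R$-trivial languages. Then it is undecidable whether an automatic graph has a $\cc$-colouring, and whether two binary automatic relations are $\cc$-separable.
\end{theorem}

\begin{proof}
Take a deterministic Turing machine with a one-way infinite tape, run on the empty input. Write its configurations as nonempty words in the usual way. Let $c_0$ be the initial configuration, and let $c'$ denote the successor of $c$. Accepting and rejecting configurations have no successor. With a new letter $\square$, let $E$ consist of the pairs $(u,v)$ with $|u|<|v|$ and
\[
u\in\square^+c_1\square^+c_2\square^+\cdots c_m\square^+,\qquad
v\in\square^+c_0\square^+c_1'\square^+\cdots c_{m-1}'\square^+,
\]
where $m\ge1$, the $c_j$ are configurations, $c_m$ is accepting, and for $1\le j<m$ the factor $c'_j$ starts at the same position in $v$ as $c_j$ does in $u$. Because of this alignment, $E$ is automatic.

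Suppose that the machine accepts, with computation $c_1=c_0,c_2,\dots,c_m$. Any finitely many regular languages are recognized by a single morphism $\varphi$ into a finite monoid. Choose $W>\max_j|c_j|$ such that $\varphi(\square^W)$ is idempotent. Pad each $c_j$ on the right with $\square$ to length $W$, and let $z$ be the concatenation of the padded words. Then
\[
(u,v)=(\square^{2W}z\,\square^W,\ \square^Wz\,\square^{3W})\in E\quad\text{and}\quad\varphi(u)=\varphi(v).
\]
So $E$ has no $\cc$-colouring. Comparing $(u,v)$ with $(u,u)$ shows that it is not $\cc$-separable from $\Id$.

Suppose that the machine rejects, with computation $d_0=c_0,d_1,\dots,d_t$. Colour a word by the set of $j\le t$ such that it has the factor $\square d_j\square$. For an edge $(u,v)$, the colour of $v$ contains $0$. If the colour of $u$ contains $j$, then $d_j$ has a successor, because it is not accepting. So $j<t$, and the colour of $v$ contains $j+1$. Hence the two colours differ, and we have a locally testable colouring.

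Alternatively, colour a word by the largest $j\le t$ such that it has a prefix in $\square^+d_0\square^+d_1\cdots\square^+d_j\square$, and by $-1$ if there is none. For the same reason as before, the colour of $v$ exceeds that of $u$. These colours are $\mathcal R$-trivial: an automaton follows the prescribed prefix, looping on $\square$, and enters a sink recording the colour as soon as the colour is determined.

In either case $E$ has a $\cc$-colouring, and the products of distinct colour classes separate $E$ from $\Id$. The theorem follows, since no decidable set contains all accepting machines and no rejecting one.
\end{proof}

\end{document}
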